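\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\nats}{\mathbb{N}}
\newcommand{\set}[1]{\{#1\}}
\newcommand{\aut}{\mathcal{A}}
\newcommand{\autb}{\mathcal{B}}
\newcommand{\acc}{\mathcal{G}}
\newcommand{\sch}{\mathcal{C}}
\newcommand{\pre}{\mathrm{pre}}
\newcommand{\fub}{\mathrm{Fub}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\busy}{\mathrm{busy}}
\newcommand{\tr}{\mathrm{tr}}

\title{Reading from Infinity:\\ The State Complexity of Backward Deterministic B\"uchi Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A backward deterministic, or prophetic, B\"uchi automaton has exactly one final run on every infinite word. Carton and Michel proved that every B\"uchi automaton with $n$ states has an equivalent one with $(12n)^n$ states, while the best known lower bound, $(0.76n)^n$, is inherited from complementation.

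We determine the cost of backward determinization exactly for weak alternating automata: with $n$ states, it is twice the $n$-th ordered Bell number, and we give the exact value for every sequence of block sizes. For B\"uchi automata, we prove that the cost lies between $(1.27n)^n$ and $(1.74n)^n$. Thus, backward determinization is exponentially more expensive than complementation. The lower bounds come from expressing acceptance of periodic words as an alternating sum of characters of simple modules.
\end{abstract}

\section{Introduction}

The state of a deterministic automaton summarizes the past of the input. Backward deterministic automata, introduced by Carton and Michel~\cite{CM} and also known as prophetic or complete unambiguous B\"uchi automata, are the counterpart for the future. Every infinite word has exactly one run that satisfies the B\"uchi condition, no matter where it starts, so the state at each position is a function of the remaining input. For example, consider the automaton with states $Y$ (``an $a$ is still to come'') and $N$, whose transitions, read from right to left, are
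\[
a\cdot Y = a\cdot N = Y,\qquad b\cdot Y = Y,\qquad b\cdot N = N.
\]
It has two runs on $b^\omega$, and the wrong one is excluded by making $b\cdot Y=Y$ the only non-accepting transition. Such automata are used to characterize fragments of temporal logic~\cite{PW13} and to provide the lookahead of transducers on infinite words~\cite{FGLM}; see~\cite{Wilke} for a survey.

Uniqueness of the run is a severe restriction. In particular, the run on a periodic word $u^\omega$ has to return to its first state after a \emph{single} copy of $u$. To see why this matters, consider the usual way to check that each of $a_1,a_2,a_3$ occurs infinitely often, which is to wait for these letters in turn. On $(a_3a_2a_1)^\omega$, one round takes two periods, so shifting the run by one period yields a second run. For the same reason, the breakpoints and cyclic counters that make B\"uchi complementation efficient are not available.

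Nevertheless, Carton and Michel showed that every B\"uchi automaton with $n$ states can be made backward deterministic, with $(3n)^n$ states for generalized B\"uchi acceptance and $(12n)^n$ states for B\"uchi acceptance. On the other hand, a backward deterministic automaton is complemented by complementing its set of initial states. Hence, Yan's lower bound of $(0.76n)^n$ for complementation~\cite{Yan} applies. For complementation itself, that bound is tight up to a polynomial factor~\cite{Schewe}. To the best of our knowledge, no better bounds for backward determinization are known.

Preugschat and Wilke~\cite{PW17} later gave a direct construction for weak alternating automata, and derived a construction for B\"uchi automata from it. They left open whether these two constructions can be improved so as to meet the best known bounds. Li, Schewe, and Vardi~\cite{LSV} translated weak alternating automata into unambiguous ones by storing a total preorder on each strongly connected component. Their preorders are updated backwards, but they are verified by a breakpoint construction that runs forwards.

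This leaves two questions. How many states does backward determinization really take? And is it any harder than complementation?

\subparagraph*{Our Contribution.}
We settle the first question for weak alternating automata. If the blocks of the automaton have sizes $n_1,\ldots,n_m$, then the worst-case number of states is exactly
\[
\tfrac12\Bigl(1+\prod\nolimits_{i=1}^m \bigl(4\,\fub(n_i)-1\bigr)\Bigr),
\]
where $\fub(n)$ is the $n$-th ordered Bell number (Theorem~\ref{thm:weak}). For very weak automata, this is $(3^n+1)/2$. For arbitrary weak automata with $n$ states, the worst case is $2\,\fub(n)$.

For B\"uchi automata, we improve both known bounds (Theorem~\ref{thm:buchi}). For large $n$, we lower the upper bounds from $(12n)^n$ to $(1.74n)^n$ and, for generalized B\"uchi acceptance, from $(3n)^n$ to $(1.14n)^n$. We raise the lower bound for B\"uchi acceptance from $(0.76n)^n$ to $(1.27n)^n$, over a fixed alphabet. This answers the question of Preugschat and Wilke. It also settles the second question above: backward determinization is harder than complementation by an exponential factor. Let us stress that, for B\"uchi automata, we do not determine the optimal constant between $1.27$ and $1.74$.

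The upper bounds rest on the observation that a preorder recording which states meet their obligations first can be verified by a single B\"uchi condition, without any further memory. The lower bounds turn the restriction on periodic words into linear algebra: it implies that the number of final runs on $u^\omega$ is the difference of two traces. We compute the same number as a signed sum of characters of simple modules. Then, every module with a positive sign has to occur in the automaton, and its dimension counts towards the number of states.

Several ingredients have precedents. Preorders by distance are used in~\cite{LSV}, and distances themselves in~\cite{PW17}. We use the ranks of Kupferman and Vardi~\cite{KV} and the tight rankings of Friedgut, Kupferman, and Vardi~\cite{FKV}. Uniqueness of ranks has been exploited for disambiguation by Karmarkar, Joglekar, and Chakraborty~\cite{KJC}. Berstel and Reutenauer~\cite{BR} wrote cyclic languages as integer combinations of traces, and alternating sums over chains of fixed points go back to Baclawski and Bj\"orner~\cite{BB}. Finally, the modules in Section~\ref{sec:lower} extend those that Bouc and Th\'evenaz~\cite{BT} attach to total orders, and our hard instances are full automata in the sense of Yan~\cite{Yan}.

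\section{Preliminaries}

We write $\nats$ for the nonnegative integers. For a statement $P$, the number $[P]$ is $1$ if $P$ holds and $0$ otherwise. A \emph{chain} is a nonempty finite family of sets that is linearly ordered by inclusion.

\subparagraph*{B\"uchi Automata and Weak Automata.}
A (nondeterministic) \emph{B\"uchi automaton} $\aut=(Q,\Sigma,I,\Delta,F)$ has initial states $I\subseteq Q$, transitions $\Delta\subseteq Q\times\Sigma\times Q$, and accepting states $F\subseteq Q$. Its \emph{run graph} on $w\in\Sigma^\omega$ has the vertices $Q\times\nats$ and an edge from $(q,t)$ to $(q',t+1)$ if $(q,w(t),q')\in\Delta$. The \emph{$F$-vertices} are those in $F\times\nats$. A vertex is \emph{winning} if some path starting there visits infinitely many $F$-vertices. The automaton accepts $w$ if some vertex in $I\times\set{0}$ is winning. We write $\pre_a(X)$ for the set of states with an $a$-successor in $X$.

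A \emph{weak alternating automaton} has a set $Q$ of states partitioned into nonempty \emph{blocks} $Q_1,\ldots,Q_m$, each of which is accepting or rejecting, and an initial state. For $q\in Q_i$ and $a\in\Sigma$, it has a positive Boolean formula $\delta(q,a)$ over $Q_1\cup\cdots\cup Q_i$, where true and false are allowed. Here, $\pre_a(X)=\set{q\mid X\models\delta(q,a)}$. The sets $W_t\subseteq Q$ of winning states on a word $w$ are the solution of
\[
W_t=\pre_{w(t)}(W_{t+1})\qquad(t\in\nats)
\]
that is obtained block by block, taking the least solution on rejecting blocks and the greatest one on accepting blocks. The word is accepted if $W_0$ contains the initial state. The automaton is \emph{very weak} if all blocks are singletons.

\subparagraph*{Backward Deterministic Automata.}
Consider a tuple $\autb=(S,\Sigma,S_I,\cdot\,,\acc_1,\ldots,\acc_k)$ with $k\ge1$, where $S$ is a finite set of states, $S_I\subseteq S$, the transition function maps $(a,s)\in\Sigma\times S$ to $a\cdot s\in S$, and the $\acc_i\subseteq\Sigma\times S$ are sets of transitions. A \emph{run} on $w$ is a sequence $s_0s_1\cdots$ with $s_t=w(t)\cdot s_{t+1}$ for all $t$. It is \emph{final} if, for every $i$, we have $(w(t),s_{t+1})\in\acc_i$ for infinitely many $t$.

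We call $\autb$ a \emph{generalized backward deterministic automaton} (generalized BDA) if every word $w$ has exactly one final run. We then write $\autb(w)$ for the first state of that run, and $\autb$ accepts $w$ if $\autb(w)\in S_I$. A \emph{BDA} is a generalized BDA with $k=1$. As suffixes of final runs are final, $\autb(uw)=u\cdot\autb(w)$ for all finite words $u$, where $(a_1\cdots a_j)\cdot s=a_1\cdot(\cdots(a_j\cdot s))$.

\begin{remark}
We put acceptance on transitions. Acceptance on states is a special case, so our lower bounds apply to it. Conversely, it is obtained from a BDA by doubling the number of states.
\end{remark}

\subparagraph*{Counting.}
Let $\sigma(n,k)$ be the number of partitions of an $n$-element set into a sequence of $k$ nonempty parts. For $\gamma>0$, let $T_\gamma(n)=\sum_k\gamma^k\sigma(n,k)$. Its exponential generating function $1/(1-\gamma(e^x-1))$ has a unique dominant pole, which is simple. Hence (see, e.g.,~\cite{FS}),
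\begin{equation}\label{eq:asym}
T_\gamma(n)=\Theta\bigl(\sqrt n\,(c_\gamma n)^n\bigr)\qquad\text{with}\qquad c_\gamma=\frac1{e\ln(1+1/\gamma)}.
\end{equation}
With the golden ratio $\phi$, we have $c_{\phi^2}=1.137\ldots$, $c_3=1.278\ldots$, and $c_{\phi^3}=1.735\ldots$.

The ordered Bell numbers are $\fub(n)=T_1(n)$. A set $X$ has $\fub(|X|)$ chains of subsets that contain $\emptyset$ and $X$. For $n\ge1$, we have $\sum_{X\subseteq\set{1,\ldots,n}}\fub(|X|)=2\,\fub(n)$. So, the number of all chains of subsets of an $n$-element set is $\ch(n)=4\,\fub(n)-1$.

\subparagraph*{Modules.}
A \emph{module} over a finite set $\Gamma$ is a finite-dimensional complex vector space $V$ with a linear map for each element of $\Gamma$. Words in $\Gamma^*$ act by composition. The \emph{character} $\chi_V$ maps each word to the trace of its action. The module is \emph{simple} if it is nonzero and has no invariant subspace other than $0$ and $V$. The \emph{null module} is the one-dimensional module on which every element of $\Gamma$ acts as zero.

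\begin{proposition}[see~\cite{CR}]\label{prop:characters}
The character of a module is the sum of the characters of its composition factors. The characters of pairwise non-isomorphic simple modules are linearly independent.
\end{proposition}

\section{Building and Bounding Backward Deterministic Automata}
\label{sec:tools}

In this section, we present the three tools that all our results rely on. In Section~\ref{sec:schedules}, we show how to verify a least fixed point backward deterministically. In Section~\ref{sec:degen}, we merge several acceptance sets into one, and in Section~\ref{sec:traces}, we present the lower bound technique. We then apply these tools to weak automata in Section~\ref{sec:weak} and to B\"uchi automata in Section~\ref{sec:buchi}.

\subsection{Schedules}
\label{sec:schedules}

Think of $Z$ as a set of states that have an obligation to meet. A schedule records in which order they do so.

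\begin{definition}[Schedules]
A \emph{schedule} on a finite set $Z$ is a chain of subsets of $Z$ that contains $\emptyset$ and $Z$. A \emph{step} from $Z'$ to $Z$ is a monotone map $g\colon2^{Z'}\to2^Z$ with $g(Z')=Z$. It turns a schedule $\sch'$ on $Z'$ into the schedule
\[
g\cdot\sch'=\set{\emptyset}\cup\set{g(Y)\mid Y\in\sch'}
\]
on $Z$. The step is \emph{good} for $\sch'$ if $Z'=\emptyset$ or if $g$ maps the largest element of $\sch'\setminus\set{Z'}$ to $Z$.
\end{definition}

Note that a step is always good if $Z$ or $Z'$ is empty.

Now, let $Z_0,Z_1,\ldots$ be sets of size at most $n$ and let $g_t$ be a step from $Z_{t+1}$ to $Z_t$. Define $Z_t^0=\emptyset$ and $Z_t^{d+1}=g_t(Z_{t+1}^d)$. These sets increase with $d$. We say that the sequence is \emph{exhausted} if for every $t$ there is a $d$ with $Z_t^d=Z_t$. A \emph{certificate} is a sequence of schedules $\sch_t$ on $Z_t$ such that $\sch_t=g_t\cdot\sch_{t+1}$ for all $t$, and $g_t$ is good for $\sch_{t+1}$ for infinitely many $t$.

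\begin{lemma}\label{lem:schedule}
An exhausted sequence has exactly one certificate. Any other sequence has none.
\end{lemma}

\begin{proof}
Let the sequence be exhausted and put $\sch_t=\set{Z_t^d\mid d\in\nats}$. These are schedules with $\sch_t=g_t\cdot\sch_{t+1}$. Let $d_t$ be least with $Z_t^{d_t}=Z_t$. If $g_t$ is not good, then $d_{t+1}\ge1$ and $Z_t^{d_{t+1}}=g_t(Z_{t+1}^{d_{t+1}-1})\ne Z_t$, so $d_t>d_{t+1}$. This cannot hold for almost all $t$. Hence, we have a certificate.

Conversely, let $(\sch_t)_t$ be any certificate. Fix $t$, and choose $t'$ so that at least $n$ of the steps $g_t,\ldots,g_{t'-1}$ are good. We claim that $g_t\circ\cdots\circ g_{t'-1}$ maps every $Y\in\sch_{t'}$ to $Z_t$.

Assume otherwise, and put $Y_{t'}=Y$ and $Y_r=g_r(Y_{r+1})$ for $t\le r<t'$. As $Y_t\neq Z_t$, we have $Y_r\ne Z_r$ for all these $r$ and for $r=t'$. Let $a_r$ be the number of elements of $\sch_r$ strictly above $Y_r$, so $1\le a_r\le n$. Each such element is nonempty. Hence, it is the image of an element of $\sch_{r+1}$, which is strictly above $Y_{r+1}$ by monotonicity. This shows $a_r\le a_{r+1}$. If $g_r$ is good, then the two largest elements of $\sch_{r+1}$ are both mapped to $Z_r\neq Y_r$. So both are strictly above $Y_{r+1}$, and $a_r<a_{r+1}$. Thus, fewer than $n$ of the steps are good, a contradiction.

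Let $d=t'-t$. Unfolding the equation $\sch_t=g_t\cdot\sch_{t+1}$ a total of $d$ times and applying the claim yields $\sch_t=\set{Z_t^0,\ldots,Z_t^{d-1},Z_t}$. Applying the claim to $\emptyset$ yields $Z_t^d=Z_t$. So, the sequence is exhausted and the certificate is the one constructed above.
\end{proof}

\subsection{From Generalized B\"uchi to B\"uchi Acceptance}
\label{sec:degen}

Carton and Michel~\cite{CM} remove generalized acceptance at a cost that is exponential in the number of acceptance sets. We need a version that only pays for the sets that matter in the current state.

\begin{lemma}\label{lem:degen}
Let $\autb$ be a generalized BDA with acceptance sets $\acc_1,\ldots,\acc_k$. For each state $s$, let $\busy(s)\subseteq\set{1,\ldots,k}$ be such that, for $i\notin\busy(s)$, the set $\acc_i$ contains every transition $(a,s')$ with $s'=s$ or $a\cdot s'=s$. Then, there is an equivalent BDA with $\sum_s\max\set{1,2^{|\busy(s)|-1}}$ states.
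\end{lemma}

\begin{proof}
The states are the pairs $(s,b)$ where $b\subseteq\busy(s)$ does not contain the least element of $\busy(s)$. Such a pair is initial if $s$ is. Given $a$ and $(s',b')$, let $s=a\cdot s'$ and $h=b'\cup\set{i\mid(a,s')\in\acc_i}$, and let $j\geq 0$ be maximal with $\set{1,\ldots,j}\subseteq h$. We define
\[
a\cdot(s',b')=\bigl(s,\;(h\setminus\set{1,\ldots,j})\cap\busy(s)\bigr)
\]
and make this transition accepting if $j=k$. The result is a state: all indices below the least element of $\busy(s)$ are in $h$, so if that element is in $h$, then it is at most $j$.

Fix a run $s_0s_1\cdots$ of $\autb$ on $w$, and let $G_i=\set{t\mid(w(t),s_{t+1})\in\acc_i}$. An extension of this run by sets $b_t$ is a solution of the following equations, where $M_0=\nats$:
\[
\begin{aligned}
i\in h_t&\iff t\in G_i\text{ or }i\in b_{t+1},\\
t\in M_i&\iff t\in M_{i-1}\text{ and }i\in h_t,\\
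i\in b_t&\iff t\notin M_{i-1},\ i\in h_t,\text{ and }i\in\busy(s_t).
\end{aligned}
\]
The extension is final if and only if $M_k$ is infinite.

Assume that $M_{i-1}$ is given and infinite. Then, the equations for $i$ have exactly one solution, as $i\notin b_t$ for $t\in M_{i-1}$ and all other values are computed backwards from these positions. Moreover, $i\notin\busy(s_{t+1})$ implies $t\in G_i$. So, for consecutive elements $t<t'$ of $M_{i-1}$, we have $t\in M_i$ if and only if $G_i$ meets $\set{t,\ldots,t'-1}$. Hence, $M_i$ is infinite if and only if $G_i$ is.

As $M_0\supseteq\cdots\supseteq M_k$, induction on $i$ shows that a final run of $\autb$ has exactly one final extension, while every other run has none.
\end{proof}

\subsection{Lower Bounds from Traces}
\label{sec:traces}

Now, we exploit that the final run on $u^\omega$ has period $u$. Below, $\Gamma$ is a finite set of nonempty words, and we identify a sequence in $\Gamma^+$ with its concatenation when we feed it to an automaton.

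\begin{lemma}\label{lem:trace}
Let $\autb$ be a BDA and let $S'$ be a set of its states with $u\cdot S'\subseteq S'$ for all $u\in\Gamma$. Let $V_1,\ldots,V_p$ be pairwise non-isomorphic simple modules over $\Gamma$, none of them null, and let $\varepsilon_1,\ldots,\varepsilon_p\in\set{1,-1}$. If
\[
[\autb(u^\omega)\in S']=\sum\nolimits_i\varepsilon_i\,\chi_{V_i}(u)\qquad\text{for all }u\in\Gamma^+,
\]
then $|S'|\ge\sum_{i:\,\varepsilon_i=1}\dim V_i$.
\end{lemma}

\begin{proof}
We define two modules $M$ and $M'$ with basis $S'$. In $M$, the word $u\in\Gamma$ maps $s$ to $u\cdot s$. In $M'$, it does the same, unless an accepting transition is taken on the way, in which case it maps $s$ to zero. For $u\in\Gamma^+$, the difference $\chi_M(u)-\chi_{M'}(u)$ counts the states $s\in S'$ with $u\cdot s=s$ for which this loop takes an accepting transition.

Each such loop yields a final run on $u^\omega$, so $s=\autb(u^\omega)$. Conversely, the final run on $u^\omega$ is equal to its own shift by $|u|$, so $\autb(u^\omega)$ does have such a loop. Hence, $\chi_M(u)-\chi_{M'}(u)=[\autb(u^\omega)\in S']$.

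So, $\chi_M-\chi_{M'}-\sum_i\varepsilon_i\chi_{V_i}$ vanishes on $\Gamma^+$, i.e., it is a multiple of the character of the null module. By Proposition~\ref{prop:characters}, the multiplicity of $V_i$ as a composition factor of $M$, minus its multiplicity in $M'$, is $\varepsilon_i$. Thus, each $V_i$ with $\varepsilon_i=1$ is a composition factor of $M$, and $\dim M=|S'|$.
\end{proof}

We obtain the required sums from the following observation.

\begin{lemma}\label{lem:chains}
Let $g$ be a monotone map from an interval of a finite powerset lattice to itself, and let $X$ be a fixed point of $g$. Then,
\[
\sum\nolimits_c(-1)^{|c|-1}=[X\text{ is the least fixed point of }g],
\]
where $c$ ranges over the chains of fixed points of $g$ whose largest element is $X$.
\end{lemma}

\begin{proof}
If $X$ is the least fixed point, then $\set{X}$ is the only such chain. Otherwise, adding or removing the least fixed point is an involution on these chains that changes the sign.
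\end{proof}

\section{Optimal Backward Determinization for Weak Automata}
\label{sec:weak}

We begin with weak automata, where our two techniques give the same number. This case also shows the structure of the argument for B\"uchi automata in a simpler setting.

Fix block sizes $n_1,\ldots,n_m$, fix which blocks are accepting, and let
\[
N=\tfrac12\Bigl(1+\prod\nolimits_{i=1}^m\ch(n_i)\Bigr).
\]
The \emph{active part} of $W\subseteq Q$ in block $i$ is $Q_i\cap W$ if the block is rejecting, and $Q_i\setminus W$ if it is accepting. So, $W$ is determined by its active parts. For a letter $a$ and $W'\subseteq Q$, define $g_i(Y)$ for $Y\subseteq Q_i$ as follows: replace the active part of $W'$ in block $i$ by $Y$, apply $\pre_a$, and take the active part in block $i$. The map $g_i$ is monotone, and it depends only on $a$ and on the part of $W'$ in the blocks below $i$. On every word, the active parts of the winning sets $W_t$ are the \emph{least} solution of the equations given by these maps.

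\begin{lemma}\label{lem:weakupper}
Every weak alternating automaton with these blocks has an equivalent BDA with $N$ states.
\end{lemma}

\begin{proof}
We first construct a generalized BDA. A state is a tuple $(Z_i,\sch_i)_{i\le m}$, where $Z_i\subseteq Q_i$ and $\sch_i$ is a schedule on $Z_i$. It represents the set $W$ with active parts $Z_i$, and it is initial if $W$ contains the initial state. Consider a letter $a$ and a state $(Z_i',\sch_i')_i$ representing $W'$, with the associated maps $g_i$. The restriction of $g_i$ to subsets of $Z_i'$ is a step from $Z'_i$ to $g_i(Z_i')$. The transition leads to $(g_i(Z_i'),g_i\cdot\sch_i')_i$, and it is in $\acc_i$ if this step is good for $\sch'_i$.

A run consists of a solution of the equations $W_t=\pre_{w(t)}(W_{t+1})$ together with schedules, and it is final if the schedules of each block are a certificate. Assume that the solution agrees with the winning sets on the blocks below $i$. Then, it agrees with them on block $i$ if and only if its active parts are the least solution there. The least solution is the union of the approximations starting from $\emptyset$, so this holds if and only if the sequence of active parts is exhausted. By Lemma~\ref{lem:schedule} and induction on $i$, there is exactly one final run, and it represents the winning sets.

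Now, apply Lemma~\ref{lem:degen}, where $i$ is busy if $Z_i\ne\emptyset$. Giving each busy index the weight $2$, the total weight of all states is $\prod_i\bigl(1+2(2\,\fub(n_i)-1)\bigr)=\prod_i\ch(n_i)$. The lemma halves the weight of every state, except for the single state without busy indices. This leaves $N$ states.
\end{proof}

\begin{lemma}\label{lem:weaklower}
There is a weak alternating automaton with these blocks for which every equivalent BDA has at least $N$ states.
\end{lemma}

\begin{proof}
Take an initial state $q_0\in Q_m$ and one letter for each admissible choice of the formulas $(\delta(q,\cdot))_{q\in Q}$, up to equivalence. Let $\autb$ be an equivalent BDA. For each $q$, there is a letter $a$ with $\delta(q_0,a)=q$, and $aw$ is accepted if and only if $q$ is winning at position $0$ of $w$. As $\autb(aw)=a\cdot\autb(w)$, the state $\autb(w)$ determines the winning set $W_0$ of $w$.

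For $X=(X_1,\ldots,X_m)$ with $X_i\subseteq Q_i$, let $S_X$ be the set of states $\autb(w)$ such that the winning set $W_0$ of $w$ has the active parts $X_i$. We have just seen that the sets $S_X$ are pairwise disjoint. We bound each of them from below.

Every tuple of monotone maps $g_i\colon2^{Q_i}\to2^{Q_i}$ is induced by a letter whose formulas do not leave their blocks. Let $\Gamma$ be the set of these letters with $g_i(X_i)=X_i$ for all $i$. They map $S_X$ into itself. For $u\in\Gamma^+$, let $g_{u,i}$ be the composition of the maps for block $i$ along $u$. Then, $\autb(u^\omega)\in S_X$ if and only if each $X_i$ is the least fixed point of $g_{u,i}$.

For $j=(j_1,\ldots,j_m)$, let $V_j$ be the vector space whose basis consists of the tuples $c=(c_1,\ldots,c_m)$, where $c_i$ is a chain of $j_i+1$ sets with largest element $X_i$. We only consider those $j$ with $V_j\neq0$. A letter acts by applying $g_i$ to all elements of $c_i$, with the result zero if some chain becomes shorter. A monotone map that maps a chain onto itself fixes each of its elements. So, Lemma~\ref{lem:chains} yields
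\begin{equation}\label{eq:weaksum}
[\autb(u^\omega)\in S_X]=\sum\nolimits_j(-1)^{j_1+\cdots+j_m}\chi_{V_j}(u).
\end{equation}

Next, let $c$ and $d$ be basis elements of $V_j$, and write $c_i^0\subsetneq\cdots\subsetneq c_i^{j_i}$ for the elements of $c_i$, and likewise for $d_i$. Let $a_{c,d}\in\Gamma$ be the letter whose $i$-th map sends $Y$ to $c_i^\ell$ for the least $\ell$ with $Y\subseteq d_i^\ell$, and to $X_i$ if there is no such $\ell$. It maps $d$ to $c$. It maps any other basis element $d'$ of $V_j$ to zero, unless every set of $d'$ is contained in the corresponding set of $d$.

Given a nonzero vector in $V_j$, choose $d$ minimal in its support with respect to this order. Then, $a_{c,d}$ maps the vector to a nonzero multiple of $c$, and $c$ is arbitrary. So, $V_j$ is simple and not null. Moreover, $a_{c,d}$ acts as zero on $V_{j'}$ unless $j'\le j$ componentwise. So, the $V_j$ are pairwise non-isomorphic.

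Thus, Lemma~\ref{lem:trace} applies. Evaluating Eq.~\eqref{eq:weaksum} at the letter consisting of identity maps shows that the modules with a positive sign exceed those with a negative sign in total dimension by $[X=(\emptyset,\ldots,\emptyset)]$. Hence,
\[
|S_X|\ge\tfrac12\Bigl([X=(\emptyset,\ldots,\emptyset)]+\sum\nolimits_j\dim V_j\Bigr).
\]
Summing over $X$ counts every tuple of chains once, which yields $N$.
\end{proof}

Lemmas~\ref{lem:weakupper} and~\ref{lem:weaklower} together give the exact cost for weak automata.

\begin{theorem}\label{thm:weak}
In the worst case, the smallest BDA equivalent to a weak alternating automaton with block sizes $n_1,\ldots,n_m$ has exactly $\frac12\bigl(1+\prod_i(4\,\fub(n_i)-1)\bigr)$ states. In particular, the worst case for $n$ states is $(3^n+1)/2$ for very weak automata and $2\,\fub(n)$ for weak automata.
\end{theorem}

\begin{proof}
It only remains to see that a single block is the worst case, i.e., that $\ch(n)\,\ch(n')\le\ch(n+n')$. Two chains $c,d$ over disjoint sets can be recovered from the single chain $\set{Y\cup\min d\mid Y\in c}\cup\set{\max c\cup Y\mid Y\in d}$.
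\end{proof}

\section{Backward Determinization for B\"uchi Automata}
\label{sec:buchi}

In a weak automaton, the blocks are given and the language determines their active parts. For a B\"uchi automaton, the role of the blocks is played by ranks, which change along the word and which the language does not reveal. We present the construction in Section~\ref{sec:upper} and the lower bound in Section~\ref{sec:lower}.

\subsection{The Upper Bound}
\label{sec:upper}

Fix a B\"uchi automaton $\aut$ with $n$ states. For $r\colon Q\to\nats\cup\set{\infty}$ and a letter $a$, we define $(a\cdot r)(q)$ as the maximum of $r$ over the $a$-successors of $q$, with $\max\emptyset=0$, increased by one if this maximum is odd and $q\in F$. The value $\infty$ is neither even nor odd.

\begin{definition}[Canonical ranking]
A map $r\colon Q\times\nats\to\nats\cup\set{\infty}$ is \emph{canonical} for $w$ if the slices $r_t=r(\cdot,t)$ satisfy $r_t=w(t)\cdot r_{t+1}$ for all $t$, and the following holds in the run graph.
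\begin{enumerate}
\item[(E)] For even $j$, there is no infinite path inside $r^{-1}(j)$.
\item[(O)] For odd $j\ge3$, every vertex of $r^{-1}(j)$ has a path inside $r^{-1}(j)$ to a vertex with a successor in $r^{-1}(j-1)$.
\item[(W)] Every vertex of $r^{-1}(\infty)$ has a path inside $r^{-1}(\infty)$ to an $F$-vertex.
\end{enumerate}
\end{definition}

Here and below, paths may have length zero. The next lemma says that these conditions characterize the ranks of Kupferman and Vardi~\cite{KV}.

\begin{lemma}\label{lem:ranks}
Every word has exactly one canonical map $r$. It assigns $\infty$ exactly to the winning vertices. Furthermore, there is an $m\le n$ such that all finite values of $r$ are at most $2m$ and almost all slices take each of the values $1,3,\ldots,2m-1$.
\end{lemma}

\begin{proof}
Let $U_0$ be the set of vertices that are not winning. For even $j$, let $U_{j+1}$ consist of the vertices with an infinite path inside $U_j$. For odd $j$, let $U_{j+1}$ consist of the vertices with a path inside $U_j$ to an $F$-vertex. Give the value $\infty$ to the winning vertices and the value $j$ to the vertices in $U_j\setminus U_{j+1}$.

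Let $j$ be odd. Every vertex of $U_j$ has a successor in $U_j$. If $U_j$ is nonempty, then $U_{j+1}\ne U_j$, as otherwise $U_j$ would contain a winning vertex. A vertex of value $j$ is not an $F$-vertex, and its successors in $U_j$ have value $j$. So, each odd value that occurs is taken along an infinite path. Consequently, the odd values that occur are $1,3,\ldots,2m-1$ for some $m\le n$, almost all slices take all of them, and $U_{2m+1}=\emptyset$.

By induction on $j$, a vertex of $U_0$ with a successor in $U_j$ is itself in $U_j$. Hence, values do not increase along edges. A vertex of even value $j\ge2$ has a successor in $U_{j-1}$. If none of its successors has value $j$, then it is an $F$-vertex, as it reaches one inside $U_{j-1}$. Together with the previous paragraph, this gives $r_t=w(t)\cdot r_{t+1}$.

Conditions (E) and (W) are immediate. A vertex of odd value $j\ge3$ reaches an $F$-vertex inside $U_{j-2}$. That vertex has an even value, which must be $j-1$. This gives (O).

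Conversely, let $r$ be canonical. Each vertex of value $\infty$ has a successor of value $\infty$, so it is winning by (W). On an infinite path from a vertex of finite value, the value stabilizes. By (E), it stabilizes at an odd number, and $F$-vertices do not have odd values. So, such a vertex is not winning. This is the base case of the claim $U_j=\set{v\mid j\le r(v)<\infty}$, which we prove by induction on $j$.

Let $j$ be even. By (E), no vertex of value $j$ has an infinite path inside $U_j$. Every vertex with a finite value above $j$ has a successor with a finite value above $j$, and so it has such a path.

Let $j$ be odd. A path inside $U_j$ from a vertex of value $j$ keeps that value, so it avoids the $F$-vertices. From a vertex of even value $j'>j$, follow successors of value $j'$ as long as possible. By (E), this ends, and it can only end in an $F$-vertex. A vertex of odd value $j'>j$ reaches a vertex of value $j'-1>j$ by (O). This completes the induction, so $r$ is the map constructed above.
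\end{proof}

Each of the three conditions states that a sequence is exhausted. To make this precise, let $r=a\cdot r'$, and put $Z=r^{-1}(j)$ and $Z'=r'^{-1}(j)$ for some $j\ne1$. For $Y\subseteq Z'$, let $g_j(Y)$ be the set of those $q\in Z$ such that
\begin{itemize}
\item all $a$-successors of $q$ in $Z'$ are in $Y$, if $j$ is even,
\item $q$ has an $a$-successor in $Y\cup r'^{-1}(j-1)$, if $j\ge3$ is odd, and
\item $q\in F$ or $q$ has an $a$-successor in $Y$, if $j=\infty$.
\end{itemize}
In each case, $g_j$ is a step from $Z'$ to $Z$ that depends only on $a$ and $r'$. Let $(r_t)_t$ satisfy $r_t=w(t)\cdot r_{t+1}$. Then, the sets $r_t^{-1}(j)$ with these steps are exhausted if and only if the condition for the value $j$ holds. For even $j$, this uses K\"onig's lemma.

\begin{lemma}\label{lem:buchiupper}
The automaton $\aut$ has an equivalent generalized BDA with $O(T_{\phi^2}(n))$ states and an equivalent BDA with $O(T_{\phi^3}(n))$ states.
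\end{lemma}

\begin{proof}
Call $r\colon Q\to\nats\cup\set{\infty}$ \emph{$m$-tight} if its finite values are at most $2m$ and it takes each of the values $1,3,\ldots,2m-1$. Let $J=\set{0,2,3,\ldots,2n,\infty}$. The generalized BDA has two kinds of states.
\begin{itemize}
\item A \emph{ranked state} consists of a map $r$ that is $m$-tight for some $m$, and a schedule $\sch_j$ on $r^{-1}(j)$ for each $j\in J$. It represents the set $r^{-1}(\infty)$.
\item A \emph{subset state} is a set $X\subseteq Q$. It represents itself.
\end{itemize}
A state is initial if the set it represents meets $I$.

For subset states, we put $a\cdot X=\pre_a(X)$, and these transitions are in no acceptance set. Now, consider a letter $a$ and a ranked state $(r',(\sch'_j)_j)$ where $r'$ is $m$-tight. If $a\cdot r'$ is $m$-tight as well, then the transition leads to $(a\cdot r',(g_j\cdot\sch'_j)_j)$. Otherwise, it leads to the subset state $(a\cdot r')^{-1}(\infty)$. In both cases, it is in $\acc_j$ if $g_j$ is good for $\sch'_j$.

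Let $r$ be canonical for $w$, and let $t_0$ be such that all slices from $t_0$ on are $m$-tight, where $m$ is as in Lemma~\ref{lem:ranks}. These slices and their certificates from Lemma~\ref{lem:schedule} form a final run on the suffix of $w$ starting at $t_0$. The transition function extends it to a final run on $w$. Every transition applies $\pre_a$ to the represented set, so the first state represents the states that are winning at position $0$.

Now, take any final run on $w$. A subset state is preceded only by subset states, so the run consists of ranked states from some position on. By Lemma~\ref{lem:schedule}, its maps from there on are canonical for the corresponding suffix of $w$. So is the restriction of $r$. By the uniqueness in Lemmas~\ref{lem:ranks} and~\ref{lem:schedule}, the run eventually agrees with the one constructed above. As states are computed backwards, the two runs are equal. So, we have a generalized BDA equivalent to $\aut$.

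It remains to count. List the sets $r^{-1}(j)$ in increasing order of $j$, and split each of them, except for $r^{-1}(1)$, into the differences of consecutive elements of its schedule. This turns a ranked state into a sequence of $k$ nonempty parts of $Q$, together with a \emph{shape} that assigns a value to each part. The generating function of the shapes by the number of parts is
\[
E^2\Bigl(1+\frac{yE}{1-DE}\Bigr)\qquad\text{with}\qquad E=\frac1{1-y},\quad D=\frac y{1-y}.
\]
Here, $E$ accounts for an even value or $\infty$, the factor $y$ for the value $1$, and $D$ for a larger odd value. The unique dominant pole is simple, and it is the root $\phi^{-2}$ of $1-3y+y^2$. So, there are $O(\phi^{2k})$ shapes with $k$ parts and $O(T_{\phi^2}(n))$ ranked states. There are only $2^n$ subset states.

Finally, we apply Lemma~\ref{lem:degen}. In a ranked state, $j$ is busy if $r^{-1}(j)\ne\emptyset$. In a subset state, all $2n+1$ indices are busy, which contributes $8^n$ states in total. Giving each busy index the weight $2$ replaces $E$ by $(1+y)/(1-y)$ and $D$ by $2y/(1-y)$. The dominant pole is again unique and simple, and it is now the root $\sqrt5-2=\phi^{-3}$ of $1-4y-y^2$. This gives $O(T_{\phi^3}(n))$ states.
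\end{proof}

\subsection{The Lower Bound}
\label{sec:lower}

Let $n\ge3$ and $P=\set{1,\ldots,n-1}$. Our automaton $\aut_n$ has the states $P\cup\set{f}$, where the states in $P$ are initial and $f$ is the only accepting state. We identify each of its eight letters with its transition relation. Four letters generate the monoid of partial functions on $P$: a transposition, a cycle, a function merging two points, and a restriction of the identity that omits one point. With $\mathrm{id}$ the identity on $P$, the other four letters are
\[
e=\mathrm{id}\cup\set{(1,2)},\quad x=\mathrm{id}\cup\set{(1,f)},\quad z_1=\mathrm{id}\cup\set{(f,1)},\quad z_2=\mathrm{id}\cup\set{(f,2)}.
\]
Let $\Gamma$ consist of the first four letters, the letter $e$, and the words $xz_1$ and $xz_2$.

A \emph{box} is a directed graph on $P$ in which some edges are \emph{marked}. The product $HH'$ has an edge $(p,p'')$ if $H$ has an edge $(p,p')$ and $H'$ has an edge $(p',p'')$ for some $p'$. It is marked if $p'$ can be chosen so that one of these two edges is marked. The box $H(u)$ of $u\in\Gamma^+$ has an edge $(p,p')$ if $\aut_n$ has a path from $p$ to $p'$ on $u$, and the edge is marked if some such path visits $f$. No path on a word of $\Gamma$ ends in $f$. Hence, $H(uu')=H(u)H(u')$, and $u^\omega$ is accepted if and only if $H(u)$ has a \emph{marked cycle}, i.e., a cycle containing a marked edge.

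We call the boxes $H(u)$ \emph{realizable}. They include all partial functions. By conjugating with permutations, they also include the identity with any one edge added, marked or not, and the identity with any one loop marked.

We now define the modules. Intuitively, they record ranks as in Section~\ref{sec:upper}, but with an arbitrary pattern of levels at which marked edges are allowed.

\begin{definition}[Types and labelings]
A \emph{type} is a pair $\tau=(k,C)$ with $\set{0,k}\subseteq C\subseteq\set{0,\ldots,k}$. The \emph{levels} $0,\ldots,k$ are \emph{closed} if they are in $C$ and \emph{open} otherwise. Let $\alpha(\ell)$ be the least closed level that is at least $\ell$. Level $0$ and the closed levels directly after an open level are \emph{optional}. All other levels are \emph{required}.

A \emph{labeling} is a map $c\colon P\to\set{0,\ldots,k}$. It is \emph{full} if it takes every required level as a value. A box $H$ acts on labelings by
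\[
(H\cdot c)(p)=\max\bigl(\set{0}\cup\set{c(p')\mid(p,p')\text{ is an edge}}\cup\set{\alpha(c(p'))\mid(p,p')\text{ is a marked edge}}\bigr).
\]
\end{definition}

This is an action, since $\alpha$ is monotone and idempotent, with $\alpha(\ell)\geq\ell$ and $\alpha(0)=0$. If $\alpha(\ell)\ne\ell$, then $\alpha(\ell)$ is optional. So, if $c$ is not full, then neither is $H\cdot c$. Thus, we obtain a module $V_\tau$ over $\Gamma$ whose basis is the set of full labelings: $u$ maps $c$ to $H(u)\cdot c$ if that is full, and to zero otherwise. We only consider the finitely many types that have a full labeling.

\begin{lemma}\label{lem:sum}
For all $u\in\Gamma^+$, we have $\;[u^\omega\text{ is rejected by }\aut_n]=\sum_{\tau=(k,C)}(-1)^k\chi_{V_\tau}(u)$.
\end{lemma}

\begin{proof}
Let $H=H(u)$. For $Y\subseteq P$, let $\pre(Y)$ be the set of vertices with an edge into $Y$, and let $\pre^*(Y)$ be the set of vertices with a marked edge into $Y$. The right-hand side counts, with the sign $(-1)^k$, the pairs of a type and a full labeling $c$ with $H\cdot c=c$.

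We describe such a pair by its sets $Y_\ell=\set{p\mid c(p)\ge\ell}$. Let $0=e_0<\cdots<e_m=k$ be the closed levels. Put $X_i=Y_{e_{i-1}+1}$ for $1\le i\le m$ and $X_{m+1}=\emptyset$. For $e_{i-1}<\ell\le e_i$, we have $\alpha(c(p))\ge\ell$ if and only if $p\in X_i$. So, $H\cdot c=c$ holds if and only if each such $Y_\ell$ is a fixed point of
\[
g_i(Y)=\pre(Y)\cup\pre^*(X_i).
\]
For $Y_\ell=X_i$, this says $\pre(X_i)=X_i$. Furthermore, $c$ is full if and only if $X_i\neq X_{i+1}$ for all $i$ and the sets $Y_{e_{i-1}+1},\ldots,Y_{e_i}$ are pairwise distinct for each $i$.

Thus, the pairs correspond bijectively to the following data:
\begin{itemize}
\item sets $X_1\supsetneq\cdots\supsetneq X_m\supsetneq X_{m+1}=\emptyset$ with $m\ge0$ and $\pre(X_i)=X_i$, and
\item for each $i\leq m$, a chain $c_i$ of fixed points of $g_i$ in the interval $[X_{i+1},X_i]$ with largest element $X_i$.
\end{itemize}
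The sign is $\prod_i(-1)^{|c_i|}$. Note that $g_i$ maps this interval into itself. By Lemma~\ref{lem:chains}, summing over $c_i$ gives $-1$ if $X_i$ is the least fixed point of $g_i$ in the interval, and $0$ otherwise. As $\pre(X_{i+1})=X_{i+1}$, the first case holds if and only if every vertex of $X_i\setminus X_{i+1}$ has a path that ends with a marked edge into $X_i$.

Call $X$ \emph{live} if $\pre(X)=X$ and every vertex of $X$ has a path that ends with a marked edge into $X$. By downward induction on $i$, the first case holds for all $i$ if and only if all $X_i$ are live. So, our sum is $\sum(-1)^m$ over all strictly decreasing sequences of $m\ge0$ nonempty live sets.

If $H$ has no marked cycle, then there is no nonempty live set, and the sum is $1$. Otherwise, the vertices that can reach a marked cycle form a nonempty live set containing all others. Adding or removing this set changes the sign, so the sum is $0$.
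\end{proof}

To apply Lemma~\ref{lem:trace}, we have to rule out cancellation in this sum.

\begin{lemma}\label{lem:simple}
The modules $V_\tau$ are simple, not null, and pairwise non-isomorphic.
\end{lemma}

Before proving this, we introduce the boxes that the proof uses. Let $b$ be a labeling and $d$ a full labeling, both of type $\tau$. The box $H_{b,d}$ has an edge $(p,p')$ if $b(p)\ge d(p')$, and this edge is marked if $b(p)\ge\alpha(d(p'))$.

These boxes are realizable. First, $H_{d,d}$ is reflexive and satisfies $H_{d,d}H_{d,d}=H_{d,d}$. So, it is the product, over all its edges, of the identity with that edge added (and marked, if it is marked in $H_{d,d}$). Second, $H_{b,d}=H'H''H_{d,d}$, where $H'$ is the identity with the loop at $p$ marked whenever $b(p)$ is closed, and $H''$ is a partial function mapping $p$ to a vertex whose $d$-value is largest among those that are at most $b(p)$. Indeed, if $b(p)$ is closed, then all edges leaving $p$ are marked on both sides. If $b(p)$ is open, then it is a value of $d$, so $H''$ maps $p$ to a vertex with that value.

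Now, let $d'$ be a labeling of any type $\tau'$, with closure map $\alpha'$. For a level $\ell$ of $\tau$, put
\[
\theta(\ell)=\max\bigl(\set{0}\cup\set{d'(p)\mid d(p)\le\ell}\cup\set{\alpha'(d'(p))\mid\alpha(d(p))\le\ell}\bigr).
\]
The map $\theta$ is monotone, and the definitions give
\begin{equation}\label{eq:theta}
H_{b,d}\cdot d'=\theta\circ b\qquad\text{and}\qquad\alpha(j)\le\ell\;\Longrightarrow\;\alpha'(\theta(j))\le\theta(\ell).
\end{equation}
In particular, $\theta$ maps closed levels to closed levels. If $\tau'=\tau$ and $d'=d$, then $\theta$ is the identity, because $d$ is full and every optional level $\ell>0$ is $\alpha(\ell-1)$ for the required level $\ell-1$. So, $H_{b,d}\cdot d=b$.

\begin{proof}[Proof of Lemma~\ref{lem:simple}]
The identity box is realizable, so no $V_\tau$ is null. For $k=0$, the module is one-dimensional and the empty box acts as the identity. For $k\ge1$, level $1$ is required, so the empty box acts as zero. Thus, we may assume $k\ge1$ for all types below. Fix a full labeling $c$ of type $\tau$ that takes only required values. It exists, since we can change the optional values of any full labeling to $1$.

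\subparagraph*{Simplicity.}
As $H_{b,c}\cdot c=b$ for all $b$, it suffices to show that every nonzero submodule contains $c$. Take a nonzero vector in it, and let $d$ be pointwise minimal in its support.

Let $K$ be the set of levels that are closed and required. For $A\subseteq K$ and a required level $\ell$, let $s_A(\ell)=\ell-[\ell\in A]$. This map is monotone. Consider a full labeling $d'$ of type $\tau$ and the associated map $\theta$. By Eq.~\eqref{eq:theta}, the box $H_{s_A\circ c,\,d}$ maps $d'$ to $\theta\circ s_A\circ c$. This is full if and only if the monotone map $\theta\circ s_A$ permutes the required levels, i.e., if and only if it fixes them. In that case, the result is $c$. Hence, the operator $\sum_{A\subseteq K}(-1)^{|A|}H_{s_A\circ c,\,d}$ maps $d'$ to $\lambda(d')\,c$, where
\[
\lambda(d')=\prod_{\ell\text{ open}}[\theta(\ell)=\ell]\;\cdot\prod_{\ell\in K}\bigl([\theta(\ell)=\ell]-[\theta(\ell-1)=\ell]\bigr).
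\]
We have $\lambda(d)=1$. Now, let $\lambda(d')\ne0$. We show $\theta(\ell)\le\ell$ by downward induction, the case $\ell=k$ being trivial. So, assume $\theta(\ell)\le\ell$ for some $\ell\ge1$. As $\theta$ is monotone, we only have to exclude $\theta(\ell-1)=\ell$.
\begin{itemize}
\item If $\ell-1$ is open, then its factor in $\lambda(d')$ forces $\theta(\ell-1)=\ell-1$.
\item If $\ell-1$ is closed and $\ell$ is open, then $\theta(\ell-1)$ is closed and thus different from $\ell$.
\item If both are closed, then $\ell\in K$. Here, $\theta(\ell-1)=\ell$ would imply $\theta(\ell)=\ell$, and the factor for $\ell$ would vanish.
\end{itemize}
It follows that $d'(p)\le\theta(d(p))\le d(p)$ for all $p$. By the minimality of $d$, the operator maps our vector to a nonzero multiple of $c$.

\subparagraph*{Non-isomorphism.}
Let $V_\tau$ and $V_{\tau'}$ be isomorphic. The box $H_{c,c}$ acts nontrivially on $V_\tau$, and so it does on $V_{\tau'}$. By Eq.~\eqref{eq:theta} with $d=c$, some labeling $\theta\circ c$ is full for $\tau'$. So, $\tau'$ has at most as many required levels as $\tau$. By symmetry, the numbers are equal, and $\theta$ restricts to the order isomorphism between the two sets of required levels.

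Again by Eq.~\eqref{eq:theta} and symmetry, this isomorphism preserves the relation $\alpha(j)\le\ell$ in both directions. But this relation determines the type. A required level $j$ is closed if and only if $\alpha(j)\le j$. An open level $j$ is followed by an optional one if and only if it is the last required level or $\alpha(j)$ is at most the next required level. Hence, $\tau=\tau'$.
\end{proof}

\begin{lemma}\label{lem:buchilower}
Every BDA equivalent to $\aut_n$ has at least $\frac49T_3(n-1)$ states.
\end{lemma}

\begin{proof}
Let $\autb$ be such a BDA and let $S'=\set{\autb(w)\mid w\text{ is rejected}}$. All states in $P$ are initial and all paths on words of $\Gamma$ end in $P$. So, if $w$ is rejected and $u\in\Gamma$, then $uw$ is rejected, and thus $u\cdot S'\subseteq S'$. Also, $\autb(u^\omega)\in S'$ if and only if $u^\omega$ is rejected. By Lemmas~\ref{lem:trace}, \ref{lem:sum}, and~\ref{lem:simple}, $|S'|$ is at least the total dimension of the modules $V_\tau$ with even $k$. Evaluating Lemma~\ref{lem:sum} at the identity box shows that this exceeds the total dimension for odd $k$ by one. So, $|S'|\ge\frac12\sum_\tau\dim V_\tau$.

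A full labeling is given by the set of levels that it takes and by a partition of $P$ into that many nonempty parts. We count types with such a set of levels by the size of the set. A required level contributes $y$ and an optional one $1+y$. After level $0$, a type is a sequence of segments. Each segment is either a single required closed level or a nonempty run of open levels followed by an optional one, so it contributes $y+(1+y)y/(1-y)=2y/(1-y)$. The generating function is therefore
\[
\frac{1+y}{1-2y/(1-y)}=\frac{1-y^2}{1-3y}=1+3y+8y^2+24y^3+\cdots.
\]
The coefficient of $y^j$ is at least $\frac89\,3^j$. Hence, $\sum_\tau\dim V_\tau\ge\frac89T_3(n-1)$.
\end{proof}

Lemmas~\ref{lem:buchiupper} and~\ref{lem:buchilower}, together with Eq.~\eqref{eq:asym}, yield our bounds for B\"uchi automata.

\begin{theorem}\label{thm:buchi}
For all sufficiently large $n$, the following holds.
\begin{enumerate}
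\item Every B\"uchi automaton with $n$ states has an equivalent BDA with at most $(1.74n)^n$ states and an equivalent generalized BDA with at most $(1.14n)^n$ states.
\item There is a B\"uchi automaton with $n$ states over eight letters for which every equivalent BDA has at least $(1.27n)^n$ states.
\end{enumerate}
\end{theorem}

Recall that, for large $n$, B\"uchi automata can be complemented with at most $(0.77n)^n$ states~\cite{Schewe}.

\begin{corollary}
For the automata $\aut_n$, the smallest equivalent BDA is larger by a factor $2^{\Omega(n)}$ than both the smallest B\"uchi automaton for the complement and the smallest equivalent generalized BDA.
\end{corollary}

\section{Conclusion}

We have determined the exact cost of backward determinization for weak alternating automata, and we have narrowed the cost for B\"uchi automata from the range between $(0.76n)^n$ and $(12n)^n$ to the range between $(1.27n)^n$ and $(1.74n)^n$. In particular, the lower bound inherited from complementation is not tight.

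The optimal constant for B\"uchi automata remains open. For weak automata, the language reveals the active part of every block, so the trace argument can be applied to each choice of active parts separately. For B\"uchi automata, we apply it to all rejected words at once, since a BDA is not obliged to use the canonical ranks. A better lower bound might come from showing that every BDA has to separate its states according to some choice of ranks.

Finally, our lower bounds use that there is a single acceptance set. With $k$ sets, the number of final runs on $u^\omega$ is an alternating sum of $2^k$ traces, and the modules may be spread over all of them. Whether generalized BDAs can be as small as complement automata is open as well.

\begin{thebibliography}{99}

\bibitem{BB} K.~Baclawski and A.~Bj\"orner. Fixed points in partially ordered sets. \emph{Adv. Math.}, 31, 1979.

\bibitem{BR} J.~Berstel and C.~Reutenauer. Zeta functions of formal languages. \emph{Trans. Amer. Math. Soc.}, 321, 1990.

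\bibitem{BT} S.~Bouc and J.~Th\'evenaz. Correspondence functors and lattices. \emph{J. Algebra}, 518, 2019.

\bibitem{CM} O.~Carton and M.~Michel. Unambiguous B\"uchi automata. \emph{Theor. Comput. Sci.}, 297, 2003.

\bibitem{CR} C.~W. Curtis and I.~Reiner. \emph{Representation Theory of Finite Groups and Associative Algebras}. Interscience, 1962.

\bibitem{FGLM} E.~Filiot, O.~Gauwin, N.~Lhote, and A.~Muscholl. On canonical models for rational functions over infinite words. In \emph{FSTTCS}, 2018.

\bibitem{FS} P.~Flajolet and R.~Sedgewick. \emph{Analytic Combinatorics}. Cambridge University Press, 2009.

\bibitem{FKV} E.~Friedgut, O.~Kupferman, and M.~Y. Vardi. B\"uchi complementation made tighter. \emph{Int. J. Found. Comput. Sci.}, 17(4), 2006.

\bibitem{KJC} H.~Karmarkar, M.~Joglekar, and S.~Chakraborty. Improved upper and lower bounds for B\"uchi disambiguation. In \emph{ATVA}, 2013.

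\bibitem{KV} O.~Kupferman and M.~Y. Vardi. Weak alternating automata are not that weak. \emph{ACM Trans. Comput. Log.}, 2(3), 2001.

\bibitem{LSV} Y.~Li, S.~Schewe, and M.~Y. Vardi. Singly exponential translation of alternating weak B\"uchi automata to unambiguous B\"uchi automata. In \emph{CONCUR}, 2023. arXiv:2305.09966.

\bibitem{PW13} S.~Preugschat and T.~Wilke. Effective characterizations of simple fragments of temporal logic using Carton--Michel automata. \emph{Log. Methods Comput. Sci.}, 9(2), 2013.

\bibitem{PW17} S.~Preugschat and T.~Wilke. Backward deterministic and weak alternating $\omega$-automata. arXiv:1701.01971, 2017.

\bibitem{Schewe} S.~Schewe. B\"uchi complementation made tight. In \emph{STACS}, 2009. arXiv:0902.2152.

\bibitem{Wilke} T.~Wilke. Backward deterministic B\"uchi automata on infinite words. In \emph{FSTTCS 2017}, volume 93 of LIPIcs, pages 6:1--6:9, 2018.

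\bibitem{Yan} Q.~Yan. Lower bounds for complementation of $\omega$-automata via the full automata technique. \emph{Log. Methods Comput. Sci.}, 4(1), 2008. arXiv:0802.1226.

\end{thebibliography}

\end{document}
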